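\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lc}{\preceq_{\mathrm{c}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\wn}[1]{\lVert #1\rVert_{\mathrm{w}}}
\newcommand{\CP}{C_{\mathrm{P}}}

\begin{document}

\title{A dimension-free Shapley--Folkman theorem for subgaussian laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

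\begin{abstract}
The theorems of Steinitz, Shapley--Folkman and Banaszczyk say that a sum of many suitably chosen vectors need not be much larger than one summand. Their bounds depend on the dimension or on the Euclidean length of the summands. For high-dimensional random vectors they are often no better than independent sampling.

We prove that any sequence of $1$-subgaussian laws on $\Rd$ can be coupled so that, for every $k$, the sum of the first $k$ vectors has covariance at most $C\log(2k)\,I$, with $C$ universal. The logarithm is necessary. Under any weaker stretched-exponential tail condition, the linear growth of independent sums cannot be improved. The proof keeps the partial sums close to vectors which are dominated by a Gaussian in convex order. It uses martingale couplings governed by one convex potential, together with a reflection estimate for posterior means of log-concave measures.
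\end{abstract}

\maketitle

\section{Introduction}

The study of cancellation in long sums of vectors begins with the rearrangement lemma of Steinitz \cite{St13}. Its later forms include the theorem of Shapley, Folkman and Starr \cite{St69}, a standard tool in mathematical economics and nonconvex optimization, and the theorem of Banaszczyk \cite{Ba98}, which is central to discrepancy theory.

There is a probabilistic version of the same question: the laws of the summands are prescribed, and one looks for a coupling which makes the sum as nearly constant as possible. On the line this is the variance minimization problem of Gaffke--R\"uschendorf \cite{GaRu81}, which led to the theory of mixability. Much less is known for random vectors, see the survey \cite{Wa15}. Here we determine how much cancellation can be guaranteed independently of the dimension. We first recall what the classical results give.

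\subsection{Shapley--Folkman and Banaszczyk in probabilistic terms}

Let $A_1,\dots,A_k$ be subsets of the Euclidean ball of radius $\ell$ in $\Rd$, each containing the origin in its convex hull. By the Shapley--Folkman--Starr theorem \cite{St69,Ca75} there are $w_j\in A_j$ with
\[
|w_1+\dots+w_k|\leqslant \ell\sqrt{\min(k,d)} .
\]
The bound $\ell\sqrt{k}$ is that of independent random choices. The improvement comes from linear dependence and starts only when $k>d$.

If $A_j=\{\pm v_j\}$, Banaszczyk's theorem gives more. In its probabilistic form \cite{DGLN19} it provides dependent random signs for which the sum is subgaussian with constant $C\ell$. By \cite{KRR24} this can be achieved for all partial sums at once.

These bounds involve the length $\ell$ of a summand. A random vector whose one-dimensional marginals are of order one typically has length of order $\sqrt d$. For $k\leqslant d$ such summands, neither result improves on independence.

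\subsection{The coupling problem}

\begin{definition}
A random vector $W$ in $\Rd$, or its law, is \emph{$1$-subgaussian} if $\E e^{\langle\theta,W\rangle}\leqslant e^{|\theta|^2/2}$ for all $\theta\in\Rd$.
\end{definition}

Such a vector is centered. No symmetry, independence of coordinates or regularity is assumed. We measure the size of a random vector $X$ by its weak second moment
\[
\wn{X}\coloneqq\sup_{|\theta|=1}\big(\E\langle\theta,X\rangle^2\big)^{1/2},
\]
so that $\wn{X}^2$ is the largest eigenvalue of $\Cov(X)$ if $X$ is centered. The problem is to find the order of growth of
\begin{equation}\label{eq:Delta}
\Delta(k)\coloneqq\sup_{d\geqslant1}\ \sup_{\mu_1,\dots,\mu_k}\ \inf_{W_j\sim\mu_j}\wn{W_1+\dots+W_k},
\end{equation}
where the $\mu_j$ are $1$-subgaussian laws on $\Rd$ and the infimum runs over their couplings. Independence gives $\Delta(k)\leqslant\sqrt k$. We know of no earlier bound of smaller order.

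\subsection{The order of growth}

Our first main result shows that $\Delta(k)$ is of order $\sqrt{\log k}$, and that one coupling serves for all $k$.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ with the following property. For every $d$ and every sequence $(\mu_j)_{j\geqslant1}$ of $1$-subgaussian laws on $\Rd$ there are random vectors $W_j\sim\mu_j$ on a common probability space such that
\[
\Cov(W_1+\dots+W_k)\leqslant C\log(2k)\,I,\qquad k\geqslant1 .
\]
Moreover, $\frac12\log(2k-1)\leqslant\Delta(k)^2\leqslant C\log(2k)$ for all $k\geqslant1$.
\end{theorem}

The tail assumption cannot be relaxed on the scale of stretched exponentials.

\begin{proposition}\label{prop:tails}
For every $\alpha\in(0,2)$ there is $K_\alpha<\infty$ such that the following holds. For every $k$ there are a dimension $d$ and symmetric laws $\mu_1,\dots,\mu_k$ on $\Rd$ with
\[
\int\exp\big((|\langle\theta,w\rangle|/K_\alpha)^\alpha\big)\,\mu_j(dw)\leqslant2,\qquad|\theta|=1,
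\]
all of whose couplings satisfy $\wn{W_1+\dots+W_k}^2\geqslant k/2$.
\end{proposition}

\subsection{The convex order viewpoint}

A covariance bound alone is too weak to be propagated from one partial sum to the next, because it does not tell us how to couple the current sum with a new summand. We propagate domination by a Gaussian in the convex order $\lc$ instead. Throughout, $G$ is a standard Gaussian vector in $\Rd$.

\begin{theorem}\label{thm:structure}
There are universal constants $c,R_*>0$ with the following property. Let $(\mu_j)_{j\geqslant1}$ be $1$-subgaussian laws on $\Rd$ and let $R_*\leqslant R_1\leqslant R_2\leqslant\dots$ Then there are random vectors $W_j\sim\mu_j$ and $Z_j$ on a common probability space such that, for every $k\geqslant1$,
\begin{equation}\label{eq:structure}
Z_k\lc R_kG\qquad\text{and}\qquad\wn{W_1+\dots+W_k-Z_k}\leqslant\sum_{j=1}^k e^{-cR_j^2}.
\end{equation}
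\end{theorem}

The construction is sequential. The pair $(W_k,Z_k)$ is drawn given $Z_{k-1}$, and this requires no knowledge of the laws $\mu_j$ with $j>k$.

To add a summand, we write the current vector $Z_{k-1}$ and the negative of the new summand as conditional expectations of two weakly correlated Gaussians. If $Z_{k-1}$ were itself Gaussian, this would preserve domination exactly. In general the new summand reveals some information about the Gaussian behind $Z_{k-1}$, and this shifts a conditional mean. Most of the work goes into showing that the shift can be undone, up to an exponentially small error.

\subsection{Two consequences}

For general norms we obtain a version of Banaszczyk's theorem in which the pairs $\{\pm v_j\}$ are replaced by arbitrary sets carrying a subgaussian law.

\begin{corollary}\label{cor:norms}
Any $1$-subgaussian laws $(\mu_j)_{j\geqslant1}$ on $\Rd$ admit a coupling such that, for every norm on $\Rd$ and every $k$,
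\[
\E\lVert W_1+\dots+W_k\rVert\leqslant C\sqrt{\log(2kd)}\;\E\lVert G\rVert ,
\]
with $C$ universal. In particular, if $\mu_j(A_j)=1$ for $j\leqslant k$, then $A_1+\dots+A_k$ contains a point whose norm is at most the right-hand side.
\end{corollary}

The second consequence concerns sampling. It improves the Monte Carlo error $k^{-1/2}$ to $k^{-1}\sqrt{\log k}$ on a space of integrands which may have infinite dimension, while each node has exactly the prescribed law.

\begin{corollary}\label{cor:sampling}
Let $P$ be a probability on a Polish space $\Omega$, let $\tau>0$, and let $\mathcal H\subseteq L^2(P)$ be a linear space such that $\int e^f\,dP\leqslant\exp(\frac{\tau^2}2\int f^2\,dP)$ for all $f\in\mathcal H$. Then there are random points $\xi_1,\xi_2,\dots$, each of law $P$, such that
\[
\E\Big(\frac1k\sum_{j=1}^kf(\xi_j)\Big)^2\leqslant C\tau^2\,\frac{\log(2k)}{k^2}\int f^2\,dP,\qquad f\in\mathcal H,\quad k\geqslant1 ,
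\]
where $C$ is the constant of Theorem \ref{thm:main}.
\end{corollary}

We do not prove that the error term in \eqref{eq:structure} can be removed when $R_k$ is of order $\sqrt{\log(2k)}$. This would remove the dimension from Corollary \ref{cor:norms}, and we leave it open.

\subsection{Literature}

The idea of keeping a walk dominated by a Gaussian in convex order is due to Alweiss--Liu--Sawhney \cite{ALS21}, who used it to sign vectors of length at most one. Kulkarni--Reis--Rothvoss \cite{KRR24} obtained the optimal subgaussian constant in that setting, up to a universal factor. Ercan \cite{Er26} develops vector balancing in convex order. Among his results are sampling laws with exact marginals and variance of order $k^{-2}$, with a constant proportional to the squared diameter of the feature map. In Corollary \ref{cor:sampling} this diameter may be infinite.

The passage from subgaussian bounds to convex order is van Handel's strengthening \cite{vH25} of Talagrand's comparison theorem, see also \cite{SoTa26}. The martingale couplings of Lemma \ref{lem:kernel} were used by Hua--Song--Tudose \cite{HST26} to solve Talagrand's convexity problem. They show that a vector dominated by $G$ is a sum of three Gaussians. Applied to each summand separately, this representation does not control \eqref{eq:Delta}, since the joint law of the three Gaussians is fixed.

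Our reflection estimate uses Eldan's stochastic localization \cite{El13}, which was applied to Gaussian comparison by Eldan--Lehec \cite{ElLe14}. It also uses the recent solution of the Kannan--Lov\'asz--Simonovits conjecture, see \cite{BKL26}. In fact we need only the case of quadratic forms, due to Letwin \cite{Le26}. Brazitikos \cite{Br26} proves convex order comparisons with exponentially small errors for sums of log-concave vectors. Step 2 in the proof of Proposition \ref{prop:reflection} is a form of his lower comparison for one summand, and the use of separation to obtain a matrix bound on the error also appears in his paper.

\subsection{Structure of the paper}

Section \ref{sec:notation} fixes notation and states the results we quote. Section \ref{sec:couplings} collects facts on approximate domination and martingale couplings. The reflection estimate is proved in Section \ref{sec:prep}. In Section \ref{sec:step} we add one summand and deduce Theorem \ref{thm:structure}, the upper bound in Theorem \ref{thm:main} and the corollaries. Section \ref{sec:lower} contains the lower bounds. The proofs of three auxiliary lemmas are given in Appendix \ref{app}.

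\section{Definitions and notation}\label{sec:notation}

\begin{itemize}
\item For integrable random vectors, $X\lc Y$ means that $\E f(X)\leqslant\E f(Y)$ for all convex $f\colon\Rd\to\R$. It suffices to test Lipschitz convex functions. By Strassen's theorem \cite{St65}, $X\lc Y$ if and only if the two laws have a coupling with $\E[Y\,|\,X]=X$.
\item Symmetric matrices are ordered as quadratic forms. We write $M_+$ for the positive part of $M$ and $|M|_{\mathrm{HS}}$ for its Hilbert--Schmidt norm.
\item For a positive definite matrix $B$ we put $\lVert X\rVert_B\coloneqq(\E\langle BX,X\rangle)^{1/2}$.
\item A random vector is \emph{strongly log-concave} if it has a density $e^{-|x|^2/2-\chi(x)}$ with $\chi\colon\Rd\to\R$ convex. This class is invariant under translations. A random vector is \emph{isotropic} if it is centered with covariance $I$.
\item Couplings which share a marginal are glued by making them conditionally independent given that marginal.
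\end{itemize}

We shall use the following three theorems.

\begin{theorem}[van Handel \cite{vH25}]\label{thm:vH}
There is a universal constant $L$ such that $W\lc LG$ for every $1$-subgaussian vector $W$.
\end{theorem}

\begin{theorem}[Harg\'e \cite{Ha04}]\label{thm:Harge}
If $Y$ is centered and strongly log-concave, then $Y\lc G$. In particular, $\Cov(Y)\leqslant I$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{BKL26}}]\label{thm:KLS}
There is a universal constant $\CP$ such that $\Var f(Y)\leqslant\CP\,\E|\nabla f(Y)|^2$ for every isotropic log-concave vector $Y$ and every smooth function $f$ with $f(Y)$ square-integrable.
\end{theorem}

We set $\kappa\coloneqq1+4\CP$.

\section{Approximate domination and martingale couplings}\label{sec:couplings}

For square-integrable $X,Y$ and positive definite $B$ we define
\[
\delta_B(X,Y)\coloneqq\inf\big\{\lVert X-X'\rVert_B\colon X'\lc Y\big\},
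\]
where the infimum runs over all such $X'$ and all their couplings with $X$. This is the barycentric transport cost of \cite{GRST17,GoJu20}. It depends only on the laws of $X$ and $Y$, vanishes if $X\lc Y$, and is at most $\lVert X-Y\rVert_B$ under any coupling.

\begin{lemma}\label{lem:delta}
The cost $\delta_B$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{it:tri} $\delta_B(X,Z)\leqslant\delta_B(X,Y)+\delta_B(Y,Z)$.
\item\label{it:conv} $\delta_B\big(\frac12(X_1+X_2),Y\big)\leqslant\frac12\delta_B(X_1,Y)+\frac12\delta_B(X_2,Y)$, for any joint law of $(X_1,X_2)$.
\item\label{it:cond} Suppose that $X$ takes finitely many values and that $\delta_B(Y_1,Y_2)\leqslant\varepsilon$ conditionally on each value of $X$. Then $\delta_B(X+Y_1,X+Y_2)\leqslant\varepsilon$.
\end{enumerate}
\begin{proof}
\ref{it:tri} Take couplings $(X,X')$ and $(Y,Y')$ with $X'\lc Y$ and $Y'\lc Z$, and glue them along a coupling with $\E[Y\,|\,X']=X'$. Then $X''\coloneqq\E[Y'\,|\,X']$ satisfies $X''\lc Z$ and $\lVert X'-X''\rVert_B\leqslant\lVert Y-Y'\rVert_B$.

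\ref{it:conv} Glue nearly optimal couplings $(X_i,X_i')$ to $(X_1,X_2)$. By convexity of the test functions, $\frac12(X_1'+X_2')\lc Y$.

\ref{it:cond} Choose a nearly optimal $Y_1'$ conditionally on each value of $X$. Then $X+Y_1'\lc X+Y_2$ holds conditionally on $X$, hence also unconditionally.
\end{proof}
\end{lemma}

The next comparison is standard.

\begin{lemma}\label{lem:ito}
Let $X=\int_0^t\sigma_s\,d\beta_s$ be a square-integrable Brownian integral in $\Rd$ and let $Q$ be a constant positive definite matrix. If $\sigma_s\sigma_s^\T\leqslant Q$ for all $s$, then $X\lc(tQ)^{1/2}G$. If $\sigma_s\sigma_s^\T\geqslant Q$ for all $s$, then $(tQ)^{1/2}G\lc X$.
\begin{proof}
Let $f$ be convex and Lipschitz. For $s<t$ the function $u(s,x)\coloneqq\E f(x+((t-s)Q)^{1/2}G)$ is smooth, convex in $x$, and has bounded spatial gradient. By It\^o's formula, the drift of $u(s,\int_0^s\sigma\,d\beta)$ is $\frac12\tr((\sigma_s\sigma_s^\T-Q)\nabla^2u)$, which has the required sign. Take expectations and let $s\uparrow t$.
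\end{proof}
\end{lemma}

We need martingale couplings whose conditional laws are strongly log-concave. The following result is due to Hua--Song--Tudose \cite[Sections 3 and 4]{HST26}. For completeness we recall its proof in Appendix \ref{app}.

\begin{lemma}\label{lem:kernel}
Let $X$ take finitely many values and suppose that $X\lc(1-\eta)G$ for some $\eta\in(0,1)$. Then there is a coupling $(X,G)$ such that $\E[G\,|\,X]=X$ and $G$ is strongly log-concave conditionally on each value of $X$.
\end{lemma}

\section{Preparation for the proof of Theorem \ref{thm:structure}}\label{sec:prep}

A centered log-concave vector $Y$ dominates each of its conditional expectations. It need not dominate their negatives, since it may have a long tail on one side only. We show that it nearly does so when the conditioning is on a very noisy observation.

\begin{proposition}[reflection estimate]\label{prop:reflection}
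Let $Y$ be centered and strongly log-concave, and let $G'$ be an independent standard Gaussian vector. Let $p\geqslant2$ be an integer, let $0<t\leqslant(2e^2\kappa p)^{-1}$, and put $\widehat Y\coloneqq\E[Y\,|\,\sqrt t\,Y+G']$. Then, for every positive definite $B$,
\[
\delta_B(-\widehat Y,Y)\leqslant e^{-p/4}(\tr B)^{1/2}.
\]
\end{proposition}

We shall place a small Gaussian approximately between $-\widehat Y$ and $Y$. Each of the two comparisons uses a stochastic localization of the law $\nu$ of $Y$, whose definition we now recall from \cite{El13}.

For $\theta\in\Rd$ and $Q\geqslant0$ let $\nu_{\theta,Q}$ be the probability proportional to $e^{\langle\theta,x\rangle-\langle Qx,x\rangle/2}\nu(dx)$. It is strongly log-concave, so its covariance is positive definite and at most $I$. Given a Brownian motion $\beta$, consider
\begin{equation}\label{eq:SDE}
d\theta_s=\Lambda_sa_s\,ds+\Lambda_s^{1/2}\,d\beta_s,\qquad dQ_s=\Lambda_s\,ds,\qquad\theta_0=0,\quad Q_0=0,
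\end{equation}
where $a_s$ and $A_s$ are the mean and covariance of $\nu_s\coloneqq\nu_{\theta_s,Q_s}$. We use the two controls
\[
\Lambda_s=I\qquad\text{and}\qquad\Lambda_s=A_s^{-1}.
\]
The coefficients of \eqref{eq:SDE} are smooth in both cases. By It\^o's formula, the density $f_s$ of $\nu_s$ satisfies $df_s(x)=f_s(x)\langle x-a_s,\Lambda_s^{1/2}d\beta_s\rangle$, and
\begin{align}
da_s&=A_s\Lambda_s^{1/2}\,d\beta_s,\label{eq:da}\\
dA_s&=\int(x-a_s)(x-a_s)^\T\langle x-a_s,\Lambda_s^{1/2}d\beta_s\rangle\,\nu_s(dx)-A_s\Lambda_sA_s\,ds.\label{eq:dA}
\end{align}
For $\Lambda_s=I$, equation \eqref{eq:SDE} is the innovation form of the observation process $sY+\beta'_s$, with $\beta'$ a Brownian motion independent of $Y$. In this case $a_t$ therefore has the law of $\widehat Y$.

We need two lemmas, whose proofs are in Appendix \ref{app}.

\begin{lemma}\label{lem:moments}
For either control, \eqref{eq:SDE} has a solution for all times, and $a_s\lc Y$. For every invertible matrix $\Gamma$, every integer $p\geqslant2$ and $q\in\{p,-p\}$,
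\[
\E\tr(\Gamma A_s\Gamma^\T)^q\leqslant e^{\kappa p^2s}\,\tr(\Gamma A_0\Gamma^\T)^q .
\]
\end{lemma}

The second lemma is a weighted Markov inequality for matrices. Inequalities of this kind are familiar in quantum hypothesis testing, in connection with the sandwiched R\'enyi divergence, cf.\ \cite{MoOg15}.

\begin{lemma}\label{lem:markov}
Let $B$ be positive definite, let $p\geqslant2$ and $D\coloneqq B^{1/(2p)}$. To each positive definite $M$ one can assign matrices $E^+,E^-\geqslant0$, continuously in $M$, such that $e^{-1}I-E^-\leqslant M\leqslant eI+E^+$ and
\[
\tr(BE^+)\leqslant e^{1-p}\tr(DMD)^p,\qquad\tr(BE^-)\leqslant e^{-1-p}\tr(D^{-1}MD^{-1})^{-p}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:reflection}]
Put $T\coloneqq e^2t$, so that $\kappa p^2T\leqslant p/2$. For either control, apply Lemma \ref{lem:markov} to $M_s\coloneqq A_0^{-1/2}A_sA_0^{-1/2}$ with the weight $\widetilde B\coloneqq A_0^{1/2}BA_0^{1/2}$, and let $F_s^\pm\coloneqq A_0^{1/2}E_s^\pm A_0^{1/2}$. Then
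\begin{equation}\label{eq:sandwich}
e^{-1}A_0-F_s^-\leqslant A_s\leqslant eA_0+F_s^+ ,
\end{equation}
and $\tr(BF_s^\pm)=\tr(\widetilde BE_s^\pm)$. Now use Lemma \ref{lem:moments} with $q=\pm p$ and $\Gamma=D^{\pm1}A_0^{-1/2}$, where $D=\widetilde B^{1/(2p)}$. The initial trace is $\tr D^{2p}=\tr\widetilde B$, which is at most $\tr B$ because $A_0\leqslant I$. Hence
\begin{equation}\label{eq:F}
\E\tr(BF_s^\pm)\leqslant e^{\pm1}e^{-p/2}\tr B,\qquad0\leqslant s\leqslant T .
\end{equation}
Let $N\coloneqq(etA_0)^{1/2}G$ and $\varepsilon^2\coloneqq et\,e^{-p/2}\tr B$.

\smallskip
\noindent\textit{Step 1: $\delta_B(-\widehat Y,N)\leqslant\varepsilon$.} Take $\Lambda_s=I$, so that $\widehat Y$ has the law of $a_t=\int_0^tA_s\,d\beta_s$. Put $\Sigma_s\coloneqq eA_0+F_s^+$. Since $A_s\leqslant I$, we have $A_s^2\leqslant A_s\leqslant\Sigma_s$. Split the integrand as
\[
A_s=\sigma_s+\sigma_s',\qquad\sigma_s\coloneqq eA_0\Sigma_s^{-1}A_s,\qquad\sigma_s'\coloneqq F_s^+\Sigma_s^{-1}A_s .
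\]
Whenever $0\leqslant F\leqslant\Sigma_s$ we have $F\Sigma_s^{-1}A_s^2\Sigma_s^{-1}F\leqslant F\Sigma_s^{-1}F\leqslant F$. Thus $\sigma_s\sigma_s^\T\leqslant eA_0$ and $\sigma_s'(\sigma_s')^\T\leqslant F_s^+$. By Lemma \ref{lem:ito}, $-\int_0^t\sigma_s\,d\beta_s\lc N$. By the It\^o isometry and \eqref{eq:F}, $\lVert\int_0^t\sigma_s'\,d\beta_s\rVert_B\leqslant\varepsilon$.

\smallskip
\noindent\textit{Step 2: $\delta_B(N,Y)\leqslant\varepsilon$.} Take $\Lambda_s=A_s^{-1}$, so that $a_T=\int_0^TA_s^{1/2}\,d\beta_s$ and $a_T\lc Y$. With an independent Brownian motion $\beta''$, set
\[
\widetilde a\coloneqq a_T+\int_0^T(F_s^-)^{1/2}\,d\beta_s'' .
\]
By \eqref{eq:sandwich}, the covariance rate of this integral is $A_s+F_s^-\geqslant e^{-1}A_0$. As $e^{-1}T=et$, Lemma \ref{lem:ito} gives $N\lc\widetilde a$. By \eqref{eq:F}, $\lVert\widetilde a-a_T\rVert_B\leqslant\varepsilon$. The claim follows from Lemma \ref{lem:delta}\ref{it:tri}.

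\smallskip
The two steps give $\delta_B(-\widehat Y,Y)\leqslant2\varepsilon$. Since $et\leqslant1/4$, this proves the proposition.
\end{proof}

\section{Adding one summand}\label{sec:step}

\subsection{The induction step}

The main result of this section is the following. Note that $Z$ and $Z'$ are dominated by the same Gaussian.

\begin{proposition}\label{prop:step}
There are universal constants $c_0,R_0>0$ such that the following holds for $R\geqslant R_0$. If $Z\lc RG$ and $W\lc G$, then there is a coupling of $Z$, $W$ and a random vector $Z'\lc RG$ with
\[
\wn{Z+W-Z'}\leqslant e^{-c_0R^2}.
\]
\begin{proof}
Define
\[
\rho\coloneqq\frac2R,\qquad t\coloneqq\frac{\rho^2}{1-\rho^2}=\frac4{R^2-4},\qquad p\coloneqq\Big\lfloor\frac1{2e^2\kappa t}\Big\rfloor,\qquad\varepsilon\coloneqq\frac R2\,e^{-p/4}.
\]
We choose $R_0$ and $c_0$ so that $R\geqslant R_0$ implies $\rho<1$, $p\geqslant2$ and $\varepsilon\leqslant e^{-c_0R^2}$. Fix a positive definite matrix $B$.

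In Steps 1--3 we assume in addition that $X\coloneqq Z/R$ and $V\coloneqq-W$ take finitely many values and are dominated by $(1-\eta)G$ for some $\eta\in(0,1)$.

\medskip
\noindent\textit{Step 1: the coupling.} Let $(X,G)$ be the coupling of Lemma \ref{lem:kernel} and put $Y\coloneqq G-X$. With a standard Gaussian $G'$ independent of $(X,G)$, set
\[
G_1\coloneqq\rho G+\sqrt{1-\rho^2}\,G',\qquad G_2\coloneqq\sqrt{1-\rho^2}\,G-\rho G' .
\]
These are independent standard Gaussian vectors, and $G=\rho G_1+\sqrt{1-\rho^2}\,G_2$. Let $U$ be a uniform random variable independent of $(X,G,G')$. We realize $V$ as a function of $(G_1,U)$ in such a way that $(V,G_1)$ is the coupling of Lemma \ref{lem:kernel} for $V$. This defines a coupling of $Z=RX$ and $W=-V$. Put
\[
b\coloneqq\E[Y\,|\,X,V].
\]
We shall use the identity
\begin{equation}\label{eq:split}
\frac{Z+W}R=X-\frac\rho2V=\frac12\,(X+b-\rho V)+\frac12\,(X-b).
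\end{equation}

\medskip
\noindent\textit{Step 2: the first term is dominated by $G$.} Conditionally on $V$, the vector $G_1-V$ is centered and strongly log-concave. Theorem \ref{thm:Harge} therefore gives $G_1-V\lc G_1$. As $G_2$ is independent of $(G_1,V)$,
\[
G-\rho V=\rho(G_1-V)+\sqrt{1-\rho^2}\,G_2\ \lc\ \rho G_1+\sqrt{1-\rho^2}\,G_2=G .
\]
Conditioning on $(X,V)$ and using Jensen's inequality, we obtain
\begin{equation}\label{eq:first}
X+b-\rho V\lc G .
\end{equation}

\medskip
\noindent\textit{Step 3: the second term is nearly dominated by $G$.} Let $\widehat Y\coloneqq\E[Y\,|\,X,G_1]$. By the independence of $U$ we also have $\widehat Y=\E[Y\,|\,X,G_1,V]$. Thus $b=\E[\widehat Y\,|\,X,V]$, and so $X-b\lc X-\widehat Y$.

Conditionally on $X=x$, the vector $Y$ is centered, strongly log-concave and independent of $G'$, and
\[
\frac{G_1-\rho x}{\sqrt{1-\rho^2}}=\sqrt t\,Y+G' .
\]
Hence Proposition \ref{prop:reflection} applies conditionally on each value of $X$. Since $X+Y=G$, parts \ref{it:tri} and \ref{it:cond} of Lemma \ref{lem:delta} yield
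\[
\delta_B(X-b,G)\leqslant\delta_B(X-\widehat Y,X+Y)\leqslant e^{-p/4}(\tr B)^{1/2}.
\]
Together with \eqref{eq:split}, \eqref{eq:first} and Lemma \ref{lem:delta}\ref{it:conv}, this gives
\begin{equation}\label{eq:weighted}
\delta_B(Z+W,RG)\leqslant\varepsilon\,(\tr B)^{1/2}.
\end{equation}

\medskip
\noindent\textit{Step 4: general laws, and all directions at once.} We drop the additional assumption. Let $\mathcal C$ be the set of laws of triples $(Z,W,Z')$ whose first two components have the prescribed laws and whose third component satisfies $Z'\lc RG$. This set is convex, and fourth moments are bounded on it. It follows that $\mathcal C$ is weakly compact and that the affine map
\[
\pi\longmapsto\Sigma(\pi)\coloneqq\E_\pi\big[(Z+W-Z')(Z+W-Z')^\T\big]
\]
is continuous on $\mathcal C$.

We may approximate $Z$ in $L^2$ by vectors $\bar Z=(1-\eta)\E[Z\,|\,\mathcal F]$, where $\eta\in(0,1)$ and $\mathcal F$ is a finite $\sigma$-field, and likewise $W$ by vectors $\bar W$. Steps 1--3 apply to $\bar Z$ and $\bar W$. Take a triple $(\bar Z,\bar W,Z')$ which is nearly optimal in \eqref{eq:weighted}, and glue $Z$ to $\bar Z$ and $W$ to $\bar W$. Letting the approximation errors tend to zero, we get
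\[
\min_{\pi\in\mathcal C}\tr\big(B\,\Sigma(\pi)\big)\leqslant\varepsilon^2\tr B .
\]
By continuity this holds for every $B\geqslant0$. The minimax theorem, applied to the compact convex sets $\Sigma(\mathcal C)$ and $\{B\geqslant0\colon\tr B=1\}$, now gives one $\pi\in\mathcal C$ with $\Sigma(\pi)\leqslant\varepsilon^2I$.
\end{proof}
\end{proposition}

\subsection{Proof of Theorem \ref{thm:structure}}

\begin{proof}
Let $L$ be the constant of Theorem \ref{thm:vH} and put $c\coloneqq c_0/(2L^2)$. Choose $R_*\geqslant LR_0$ so large that $Le^{-c_0R^2/L^2}\leqslant e^{-cR^2}$ for $R\geqslant R_*$.

Set $Z_0\coloneqq0$ and suppose that the pairs $(W_j,Z_j)$ with $j<k$ have been constructed. Since the radii are nondecreasing, $Z_{k-1}\lc R_kG$. Apply Proposition \ref{prop:step} with radius $R_k/L$ to $Z_{k-1}/L$ and $W/L$, where $W\sim\mu_k$. After rescaling we obtain a law for $(Z_{k-1},W_k,Z_k)$ under which
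\[
W_k\sim\mu_k,\qquad Z_k\lc R_kG,\qquad\wn{Z_{k-1}+W_k-Z_k}\leqslant e^{-cR_k^2}.
\]
We draw $(W_k,Z_k)$ from its conditional law given $Z_{k-1}$. The Ionescu-Tulcea theorem provides the whole sequence. Finally,
\[
W_1+\dots+W_k-Z_k=\sum_{j=1}^k(Z_{j-1}+W_j-Z_j),
\]
and \eqref{eq:structure} follows from the triangle inequality for $\wn{\cdot}$.
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{thm:main} and of the corollaries}

Fix a universal constant $C_1$ with $cC_1^2\geqslant2$ and $C_1\sqrt{\log2}\geqslant R_*$.

\begin{proof}[Proof of Theorem \ref{thm:main}, upper bound]
Apply Theorem \ref{thm:structure} with $R_j\coloneqq C_1\sqrt{\log(2j)}$. The error in \eqref{eq:structure} is at most $\sum_j(2j)^{-2}<1$, and $\wn{Z_k}\leqslant R_k$ by convex order. Hence $\wn{W_1+\dots+W_k}\leqslant R_k+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:norms}]
Take $R_j\coloneqq C_1\sqrt{\log(2jd)}$. The error in \eqref{eq:structure} is now at most $d^{-2}$, so that $\E|W_1+\dots+W_k-Z_k|\leqslant1$. For $\theta$ in the dual unit ball we have $\sqrt{2/\pi}\,|\theta|=\E|\langle\theta,G\rangle|\leqslant\E\lVert G\rVert$. Therefore $\lVert x\rVert\leqslant\sqrt{\pi/2}\,|x|\,\E\lVert G\rVert$ for all $x$, and
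\[
\E\lVert W_1+\dots+W_k\rVert\leqslant\big(R_k+\sqrt{\pi/2}\big)\,\E\lVert G\rVert .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sampling}]
Suppose first that $\mathcal H$ has a finite orthonormal basis $f_1,\dots,f_d$. Then $\Phi\coloneqq\tau^{-1}(f_1,\dots,f_d)$ is $1$-subgaussian under $P$. Apply Theorem \ref{thm:main} with every $\mu_j$ equal to the law of $\Phi$, and draw $\xi_j$ from $P$ conditioned on $\Phi=W_j$.

In general, consider the weakly compact set of probabilities on $\Omega^{\mathbb N}$ all of whose marginals are $P$. For fixed $k$ and $f\in L^2(P)$, the $L^2$-norm of $\sum_{j\leqslant k}f(\xi_j)$ is a continuous function on this set. Indeed, replacing $f$ by a bounded continuous $g$ changes it by at most $k\lVert f-g\rVert_{L^2(P)}$, uniformly over the set. Each of the required inequalities thus defines a closed subset. By the finite-dimensional case, these subsets have the finite intersection property.
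\end{proof}

\section{Lower bounds}\label{sec:lower}

The logarithm is already needed in dimension one, for an arithmetic reason.

\begin{proof}[Proof of Theorem \ref{thm:main}, lower bound]
We may assume $k\geqslant2$. Let $\zeta$ be a Bernoulli variable with mean $q\coloneqq1/(2k)$. The Kearns--Saul inequality \cite{KeSa98,BeKo13} states that
\[
\E e^{s(\zeta-q)}\leqslant\exp\Big(\frac{(1-2q)\,s^2}{4\log((1-q)/q)}\Big),\qquad s\in\R .
\]
Hence $\lambda(\zeta-q)$ is $1$-subgaussian for $\lambda^2\coloneqq2\log(2k-1)$. Under any coupling, the sum of $k$ copies lies in $\lambda(\mathbb Z-\frac12)$. Its second moment is therefore at least $\lambda^2/4$.
\end{proof}

Heavier tails allow a law to be carried by so few long vectors that no cancellation is possible.

\begin{proof}[Proof of Proposition \ref{prop:tails}]
Let $d$ be large and $n\coloneqq\lceil\exp(d^{\alpha/2})\rceil$. Choose independent uniform points $x_{j,l}\in\{-1,1\}^d$ for $j\leqslant k$ and $l\leqslant n$, and put $\mu_j\coloneqq\frac1{2n}\sum_l(\delta_{x_{j,l}}+\delta_{-x_{j,l}})$.

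By Hoeffding's inequality, the scalar products of points with different indices are all at most $d/(2k)$ in absolute value, except with probability $2k^2n^2e^{-d/(8k^2)}$. This tends to zero as $d\to\infty$, because $\alpha<2$. Outside the exceptional event, every coupling satisfies $|W_1+\dots+W_k|^2\geqslant kd/2$, and hence $\wn{W_1+\dots+W_k}^2\geqslant k/2$.

It remains to check the tails. An $m\times d$ matrix of independent signs has operator norm at most $C(\sqrt d+\sqrt m+u)$ with probability at least $1-2e^{-u^2}$, see \cite[Theorem 4.4.5]{Ve18}. Take $u^2=d+2m\log(en/m)$ and sum over $j$, over $m$ and over the at most $(en/m)^m$ subsets of size $m$. We find that, with probability at least $1-2ke^{-d}$, for all $j$, $m$ and all unit vectors $\theta$, the $m$-th largest of the numbers $|\langle\theta,x_{j,l}\rangle|$, $l\leqslant n$, is at most
\[
C'\big(d/m+\log(en/m)\big)^{1/2}.
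\]
If $m\leqslant\sqrt n$, then $d\leqslant(2\log(en/m))^{2/\alpha}$. If $m>\sqrt n$ and $d$ is large, then $d/m\leqslant1$. So the last display is at most $K_\alpha'(\log(en/m))^{1/\alpha}$, with $K'_\alpha$ depending only on $\alpha$. For $K_\alpha\coloneqq4^{1/\alpha}K_\alpha'$, the integral in the statement is then at most $\frac1n\sum_{m\leqslant n}(en/m)^{1/4}\leqslant\frac43e^{1/4}<2$.
\end{proof}

\appendix

\section{Proofs of Lemmas \ref{lem:kernel}, \ref{lem:moments} and \ref{lem:markov}}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
We follow \cite{HST26}. Let $X$ take the values $x_i$ with probabilities $p_i>0$. For a family $\ell=(\ell_i)$ of affine functions on $\Rd$ put
\[
\psi\coloneqq\log\sum_ip_ie^{\ell_i},\qquad J(\ell)\coloneqq\E\psi(G)-\sum_ip_i\ell_i(x_i).
\]
Since $X$ and $G$ are centered, $J$ is unchanged when the same affine function is added to every $\ell_i$. We may thus minimize $J$ over the subspace where $\sum_ip_i\ell_i=0$. There the convex function $\varphi\coloneqq\max_i\ell_i$ is nonnegative, and $X/(1-\eta)\lc G$ gives
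\[
\sum_ip_i\ell_i(x_i)=(1-\eta)\sum_ip_i\,\ell_i\Big(\frac{x_i}{1-\eta}\Big)\leqslant(1-\eta)\,\E\varphi(G).
\]
Consequently $J(\ell)\geqslant\eta\,\E\varphi(G)+\log\min_ip_i$. On our subspace, $\ell\mapsto\E\varphi(G)$ is continuous, positively homogeneous and strictly positive away from zero. Hence $J$ attains its minimum.

At a minimizer the functions $h_i\coloneqq e^{\ell_i-\psi}$ satisfy $\E h_i(G)=1$ and $\E[G\,h_i(G)]=x_i$, by the first-order conditions. Also $\sum_ip_ih_i=1$. So we obtain a martingale coupling by giving $G$ the density $h_i$ with respect to the Gaussian measure, conditionally on $X=x_i$. These conditional laws are strongly log-concave because $\psi$ is convex.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:moments}]
We first work up to the explosion time of \eqref{eq:SDE} and suppress the index $s$. Let $K\coloneqq A^{1/2}\Lambda A^{1/2}$. This matrix equals $A$ or $I$, so $0\leqslant K\leqslant I$. Under $\nu_s$ the vector $y\coloneqq A^{-1/2}(x-a)$ is isotropic and log-concave. Put
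\[
H(u)\coloneqq\int\langle u,y\rangle\,yy^\T\,d\nu_s,\qquad u\in\Rd .
\]
For $|u|=1$, the Cauchy--Schwarz inequality and Theorem \ref{thm:KLS} give
\[
|H(u)|_{\mathrm{HS}}^2=\int\langle u,y\rangle\langle H(u)y,y\rangle\,d\nu_s\leqslant\big(\Var_{\nu_s}\langle H(u)y,y\rangle\big)^{1/2}\leqslant2\CP^{1/2}\,|H(u)|_{\mathrm{HS}} .
\]
Let $H_i\coloneqq H(K^{1/2}e_i)$, where $(e_i)$ is the standard basis. Since $H(v)u=H(u)v$, we get $\sum_i|H_iu|^2=|H(u)K^{1/2}|_{\mathrm{HS}}^2\leqslant4\CP$. In other words, $\sum_iH_i^2\leqslant4\CP I$.

As $\Lambda$ commutes with $A$, equation \eqref{eq:dA} reads $dA=A^{1/2}(\sum_iH_i\,d\beta^i-K\,ds)A^{1/2}$. Let $M\coloneqq\Gamma A\Gamma^\T$ and write $\Gamma A^{1/2}=M^{1/2}O$ with $O$ orthogonal. Then
\[
dM=M^{1/2}\Big(\sum_iJ_i\,d\beta^i-K'\,ds\Big)M^{1/2},
\]
where $J_i\coloneqq OH_iO^\T$ and $K'\coloneqq OKO^\T$ satisfy $\sum_iJ_i^2\leqslant4\CP I$ and $0\leqslant K'\leqslant I$. In an orthonormal eigenbasis of $M$, with eigenvalues $\lambda_m$, It\^o's formula shows that the drift of $\tr M^q$ is
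\[
-q\tr(M^qK')+\frac12\sum_i\sum_{m,n}g(\lambda_m,\lambda_n)\,(J_i)_{mn}^2,\qquad g(x,y)\coloneqq q\,xy\,\frac{x^{q-1}-y^{q-1}}{x-y},
\]
with $g$ extended continuously to the diagonal. For $q=p$ we have $g(x,y)=p\sum_{l=1}^{p-1}x^ly^{p-l}$, and for $q=-p$ we have $g(x,y)=p\sum_{l=0}^px^{-l}y^{-(p-l)}$. In both cases Young's inequality gives $g(x,y)\leqslant\frac12p(p+1)(x^q+y^q)$. The drift is therefore at most
\[
p\tr M^q+\tfrac12p(p+1)\tr\Big(M^q\sum_iJ_i^2\Big)\leqslant\kappa p^2\tr M^q .
\]
Thus $e^{-\kappa p^2s}\tr M_s^q$ is a nonnegative local supermartingale.

Taking $\Gamma=I$ and $q=-2$, we see that $A_s^{-1}$ is almost surely bounded on bounded time intervals before explosion. The same is true of $a_s$, whose covariance rate is $A\Lambda A\leqslant I$ by \eqref{eq:da}. So the coefficients of \eqref{eq:SDE} stay bounded along almost every path, and there is no explosion. The moment bound now follows from Fatou's lemma.

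Finally, $f_s(x)$ is a nonnegative local martingale, whence $\E f_s(x)\leqslant f_0(x)$. Both sides integrate to one, so that $\E\nu_s=\nu$. Jensen's inequality gives $a_s\lc Y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:markov}]
Define
\[
E^+(M)\coloneqq B^{-1/2}\big(B^{1/2}(M-eI)B^{1/2}\big)_+B^{-1/2}.
\]
Then $E^+\geqslant0$ and $M\leqslant eI+E^+$. Let $\Pi$ be the projection onto the positive spectral subspace of $B^{1/2}(M-eI)B^{1/2}$, and put $P\coloneqq B^{1/2}\Pi B^{1/2}$. We have $0\leqslant P\leqslant B$ and $\tr(BE^+)=\tr(PM)-e\tr P$.

The matrix $S\coloneqq D^{-1}PD^{-1}$ satisfies $0\leqslant S\leqslant D^{2(p-1)}$. Since $x\mapsto x^{1/(p-1)}$ is operator monotone, $S^{1/(p-1)}\leqslant D^2$. With $p'\coloneqq p/(p-1)$ it follows that $\tr S^{p'}\leqslant\tr(SD^2)=\tr P$. H\"older's inequality for traces gives
\[
\tr(PM)=\tr(S\,DMD)\leqslant(e\tr P)^{1/p'}\big(e^{1-p}\tr(DMD)^p\big)^{1/p}\leqslant e\tr P+e^{1-p}\tr(DMD)^p ,
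\]
which is the first bound.

For the second, put $E^-(M)\coloneqq e^{-2}E^+(M^{-1})$. The scalar inequality $e^{-1}-x\leqslant e^{-2}(x^{-1}-e)$, valid for $x>0$, shows that $e^{-1}I-M\leqslant E^-$. The bound on $\tr(BE^-)$ is the first bound applied to $M^{-1}$.
\end{proof}

\end{document}
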